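\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\U}{{\rm U}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Zero-level integrable modules]
{A short classification of zero-level integrable modules
for affine $A(m,n)$ and $C(m)$ superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhang determined the irreducible zero-level integrable modules with
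finite dimensional weight spaces for $\hat A(m,n)$ ($m\ne n$) and $\hat C(m)$.
We give a short proof of their theorem which handles both families at once.
It uses only the PBW theorem, the representation theory of $\mathfrak{sl}_2$
and elementary facts on symmetric polynomials. No earlier classification of
modules for loop algebras or superalgebras is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\fg$ be one of the complex Lie superalgebras
$A(m,n)=\mathfrak{sl}(m+1|n+1)$ with $m\ne n$, or
$C(m)=\mathfrak{osp}(2|2m-2)$ with $m\ge2$ \cite{k77}. Fix a Cartan subalgebra
$\fh$ and a non-degenerate even supersymmetric invariant form
$(\cdot\,|\,\cdot)$. Put $L=\C[t,t^{-1}]$ and $x(k)=x\otimes t^k$. The affine
superalgebra of $\fg$ is $G=\fg\otimes L\oplus\C c\oplus\C d$, where $c$ is
central and
\[
[d,x(k)]=kx(k),\qquad
[x(k),y(l)]=[x,y](k+l)+k\,\delta_{k+l,0}\,(x\,|\,y)\,c .
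\]
Modules and submodules are $\Z_2$-graded. A $G$-module is \emph{integrable} if
it is the sum of its weight spaces for $\fh\oplus\C c\oplus\C d$, and $x(k)$
acts locally nilpotently for every even root vector $x\in\fg$ and every
$k\in\Z$. This is integrability over $G_{\bar0}$ in the usual sense
\cite[\S\S3.6, 3.8]{k90}. The module has \emph{level zero} if $c$ acts by zero.

For affine Lie algebras, the irreducible zero-level integrable modules with
finite dimensional weight spaces were found by Chari \cite{ch86} and by Chari
and Pressley \cite{cp86}. Rao and Zhao \cite{rz04} extended this to the basic
classical Lie superalgebras with semi-simple even part. For our $\fg$ the even
part has a centre $\C z$, and integrability gives no direct bound on the
eigenvalues of $z$. These cases were settled by Wu and Zhang
\cite[Theorem 5.1]{wz}, building on Rao's work \cite{r13}. They constructed
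modules $\hat V(\varphi,\tau)$ and proved that there are no others.

Their proof starts from a vector provided by \cite{ch86}, and modifies it for
one odd root after another until it becomes a highest weight vector. This is
written out for type $A$, and the details for type $C$ are omitted. Results of
Rao and Zhao are then used to pass to an ungraded module and to a finite
dimensional quotient of $\fg\otimes L$. After a further reduction on the
semi-simple part of $\fg_{\bar0}$, one arrives at a tensor product of evaluation
modules. The quantum version \cite{wzq} follows the same plan. Among later
works, \cite{cfr} reduces the study of modules with uniformly bounded
multiplicities to the even part, and \cite{kry} treats zero-level integrable
modules in the twisted case.

The purpose of this paper is to prove the theorem of Wu and Zhang, restated as
Theorem \ref{thm:main}, by a direct argument. For a root vector $x$, we encode
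the products $x(k_1)\cdots x(k_N)$ by Laurent polynomials in $N$ variables.
Then $\fh\otimes L$ acts on them through multiplication by power sums. If $x$ is
odd, only skew-symmetric polynomials matter, and these are all multiples of the
Vandermonde determinant. So to kill an $\fh$-weight space by all such products,
it is enough to kill it by the single product $x(-q)x(-q+1)\cdots x(q)$, and
that is a matter of linear dependence. Each root is treated on its own, and no
special vector is needed to start with. The same encoding for even $x$, together
with a Hankel determinant for odd $x$, then gives the highest weight.

Section \ref{sect:loop} recalls the modules $\hat V(\varphi,\tau)$ and shows how
to recognise them. Section \ref{sect:hw} produces a highest weight vector, and
Section \ref{sect:int} computes its weight. The theorem is deduced in
Section \ref{sect:main}.

Several of the ideas are borrowed. The use of a linear relation among the
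vectors $x(j)x(-j)v$ is due to Wu and Zhang \cite[\S3.2]{wz}.
Lemma \ref{lem:sl2} is in the spirit of \cite{ch86}; see also
\cite[Lemma 3.8]{hl}. The description of the top weight space in
Theorem \ref{thm:hw} is Chari's \cite[\S3]{ch86}, and Lemma \ref{lem:rec} is the
standard argument that an irreducible module is determined by its highest
weight. Encoding products of currents by symmetric polynomials is familiar from
\cite{fs} and from the theory of Weyl modules \cite{cp01,fl}. Lemma
\ref{lem:even} is a known result of Chari and Pressley \cite{cp86,cp01}, and its
proof begins with the simplest of Garland's identities \cite{g78}. Lemma
\ref{lem:rec-seq} uses Kronecker's criterion for recurrent sequences. All these
lemmas are proved below. The step that we have not seen elsewhere is the
Vandermonde argument in Proposition \ref{prop:key}.

\section{Loop modules}\label{sect:loop}

\subsection{Notation}
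Write $\fg_{\bar0}=\fg_{ss}\oplus\C z$ with $\fg_{ss}$ semi-simple, and
$\fh=\fh_{ss}\oplus\C z$. Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be the
distinguished triangular decomposition. Choose root vectors $x_\alpha$ and put
$h_\alpha=[x_\alpha,x_{-\alpha}]$, normalised so that $\alpha(h_\alpha)=2$ when
$\alpha$ is even. We use the following properties of the root systems
\cite{k77}.
\begin{enumerate}
\item[(R1)] The simple roots are linearly independent, and the $h_\alpha$ with
$\alpha>0$ span $\fh$. For every root $\alpha$ we have
$\fg_\alpha=\C x_\alpha$ and $[x_\alpha,x_\alpha]=0$.
\item[(R2)] If $\beta$ is an odd root, then $\beta(h_\beta)=0$, and
$\beta(h_\alpha)\ne0$ for some even root $\alpha$.
\end{enumerate}
Property (R2) is read off from the odd roots, which are
$\pm(\epsilon_i-\delta_j)$ for $A(m,n)$ and $\pm\epsilon\pm\delta_j$ for $C(m)$.

At level zero the loop superalgebra $\fg\otimes L$ acts. Set
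\[
G^\pm=\fn^\pm\otimes L,\qquad \cU=\U(\fg\otimes L),\qquad
\cA=\U(\fh\otimes L).
\]
The algebra $\cA$ is commutative. Both $\cU$ and $\cA$ are $\Z$-graded by the
degree in $t$. An element of $\cU$ is called \emph{homogeneous} if it is
homogeneous for both degree and parity. A vector in a $G$-module is homogeneous
if it is an eigenvector of $d$ and has a parity.

\subsection{The modules $\hat V(\varphi,\tau)$}
We recall the construction of \cite[\S4]{wz}. Its data are
\begin{itemize}
\item distinct nonzero complex numbers $a_1,\dots,a_K$, dominant integral
weights $\lambda_1,\dots,\lambda_K$ of $\fg_{ss}$, and a number $b\in\C$;
\item a linear form $\tau$ on $z\otimes L$ which vanishes on $z\otimes I$, where
$I$ is the ideal of $L$ generated by $\prod_j(t-a_j)^{b_j}$ for some positive
integers $b_j$.
\end{itemize}
They define an algebra homomorphism $\psi:\cA\to\C$ by
\begin{equation}\label{eq:psi}
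\psi(h(s))=\sum_{j=1}^K a_j^s\lambda_j(h)\quad(h\in\fh_{ss}),\qquad
\psi(z(s))=\tau(z(s)).
\end{equation}
The symbol $\varphi$ denotes the pair formed by $b$ and the graded map
$h(s)\mapsto\psi(h(s))t^s$, $h\in\fh_{ss}$.

Take the irreducible $\fg_{ss}\otimes L$-module whose highest weight is the
restriction of $\psi$. Let $z\otimes L$ act on it by $\tau$ and
$\fn^+_{\bar1}\otimes L$ by zero, induce to $\fg\otimes L$, and let
$V(\psi,\tau)$ be the irreducible quotient. It is generated by a vector $w$,
which may be given either parity, such that
\[
G^+w=0,\qquad uw=\psi(u)w\quad(u\in\cA).
\]
The space $V(\psi,\tau)\otimes L$ is a zero-level $G$-module under
\[
x(k)(w'\otimes t^s)=x(k)w'\otimes t^{s+k},\qquad
d(w'\otimes t^s)=(b+s)\,w'\otimes t^s .
\]

\begin{definition}[{\cite[Definition 4.5]{wz}}]\label{def:V}
$\hat V(\varphi,\tau)$ is the $G$-submodule of $V(\psi,\tau)\otimes L$
generated by $w\otimes1$.
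\end{definition}

\begin{lemma}\label{lem:rec}
Let $\psi$ be given by \eqref{eq:psi}. Let $V$ be an irreducible zero-level
$G$-module with a nonzero homogeneous vector $v$ such that
\begin{equation}\label{eq:hw}
\begin{gathered}
G^+v=0,\qquad dv=bv,\\
uv=0\iff\psi(u)=0\quad\text{for all homogeneous }u\in\cA .
\end{gathered}
\end{equation}
Then $V\cong\hat V(\varphi,\tau)$.
\end{lemma}

\begin{proof}
Give $w$ the parity of $v$, and let $v'$ stand for either $v$ or $w$. Taking
$u=h-\psi(h)$ with $h\in\fh$, we see that $v'$ has $\fh$-weight
$\lambda=\psi|_\fh$. Let $\pi:\cU\to\cA$ be the projection along
$G^-\cU+\cU G^+$, which preserves degrees. For any $g\in\cU$, the component of
$gv'$ of weight $\lambda$ is $\pi(g)v'$.

Let $g$ be homogeneous. If $gv'\ne0$, then $v'\in\cU gv'$ by irreducibility
(note that $\cU gv$ is stable under $d$). Hence $gv'\neq0$ if and only if
$\pi(g'g)v'\ne0$ for some homogeneous $g'\in\cU$. For both choices of $v'$, the
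last inequality says that $\psi(\pi(g'g))\ne0$. Therefore
\[
gv=0\iff gw=0\iff g(w\otimes1)=0 .
\]
The annihilators of $v$ and $w\otimes1$ in $\cU$ are spanned by homogeneous
elements, so they are equal. Both vectors have $d$-eigenvalue $b$, so
$gv\mapsto g(w\otimes1)$ is an isomorphism of $G$-modules.
\end{proof}

\section{Highest weight modules}\label{sect:hw}

In this section and the next, $V$ is an irreducible zero-level integrable
$G$-module with finite dimensional weight spaces.

\subsection{Products of root vectors}
For $N\ge1$ let $R_N=\C[t_1^{\pm1},\dots,t_N^{\pm1}]$, and let $\Lambda_N$ be
its subalgebra of symmetric elements. Thus
$\Lambda_N=\C[e_1,\dots,e_{N-1},e_N^{\pm1}]$, where the $e_i$ are the elementary
symmetric polynomials. We need three classical facts
\cite[I.2, I.3]{mac}.
\begin{enumerate}
\item[(S1)] The power sums $p_s=t_1^s+\dots+t_N^s$, $s\in\Z$, generate
$\Lambda_N$. (Apply Newton's identities to the $t_i$ and to the $t_i^{-1}$.)
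\item[(S2)] Every algebra homomorphism $\Lambda_N\to\C$ is evaluation at an
$N$-tuple of nonzero numbers. (Take the roots of the monic polynomial whose
coefficients are the images of the $(-1)^ie_i$.)
\item[(S3)] The skew-symmetric elements of $R_N$ form the space $\Lambda_ND_N$,
where $D_N=\det(t_i^{\,j-1})$ is the Vandermonde determinant.
\end{enumerate}

For a root vector $x\in\fg_\alpha$, define a linear map $R_N\to\cU$,
$f\mapsto x[f]$, by
\[
x[t_1^{k_1}\cdots t_N^{k_N}]=x(k_1)\cdots x(k_N).
\]
The Leibniz rule gives
\begin{equation}\label{eq:power}
\bigl[h(s),\,x[f]\bigr]=\alpha(h)\,x[p_sf],\qquad h\in\fh,\ s\in\Z .
\end{equation}
By (R1), the $x(k)$ commute when $\alpha$ is even. When $\alpha$ is odd they
anticommute and have square zero, so that $x[f]=x[\alt f]$, where
$\alt f=\frac1{N!}\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma f$.

\subsection{Highest weight vectors}
For $\mu\in\fh^*$ let $V^\mu$ be the $\fh$-weight space of $V$, and $V^\mu_k$
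its finite dimensional subspace on which $d$ acts by $k$. By irreducibility, the
eigenvalues of $d$ lie in a single coset $\Gamma$ of $\Z$. Fix $k_0\in\Gamma$.

Let $\alpha$ be an even root and $j\in\Z$. Since the level is zero,
$x_\alpha(-j)$, $h_\alpha$, $x_{-\alpha}(j)$ act on $V$ as an
$\mathfrak{sl}_2$-triple. By integrability, $V$ is a direct sum of finite
dimensional irreducible modules for this triple \cite[Proposition 3.6]{k90}.
In particular the $\fh$-weights of $V$, like the roots, belong to the group
\[
\cP=\{\mu\in\fh^*\mid\mu(h_\alpha)\in\Z\text{ for all even roots }\alpha\}.
\]

\begin{lemma}\label{lem:sl2}
Let $\alpha$ be an even root and $\mu\in\cP$.
\begin{enumerate}
\item If $\mu(h_\alpha)>0$, then $\dim V^\mu_k\le\dim V^{\mu-\alpha}_{k_0}$ for
all $k\in\Gamma$.
\item $V^{\mu+N\alpha}=0$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lowering operator $x_{-\alpha}(k_0-k)$ is injective on each eigenspace of
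$h_\alpha$ with positive eigenvalue, and it sends $V^\mu_k$ to
$V^{\mu-\alpha}_{k_0}$. This proves (1).

The space $\bigoplus_{N\in\Z}V^{\mu+N\alpha}_{k_0}$ is a module for the triple
with $j=0$, and its $h_\alpha$-eigenspaces are finite dimensional. Each of its
irreducible summands has the eigenvalue $0$ or $1$, so there are only finitely
many summands. Thus $V^{\mu+(N-1)\alpha}_{k_0}=0$ for large $N$, and (2) follows
from (1) applied to $\mu+N\alpha$.
\end{proof}

\begin{proposition}\label{prop:key}
For every root $\beta$ and every $\mu\in\cP$ there is an $N\geq 1$ such that
\[
x_\beta(k_1)\cdots x_\beta(k_N)\,V^\mu=0\qquad
\text{for all }k_1,\dots,k_N\in\Z .
\]
\end{proposition}

\begin{proof}
For even $\beta$ this follows from Lemma \ref{lem:sl2}(2). Let $\beta$ be odd,
put $x=x_\beta$, and choose an even root $\alpha$ with $\beta(h_\alpha)\ne0$.
Since $x(k)V^\mu\subset V^{\mu+\beta}$, the assertion for $\mu+\beta$ implies
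the assertion for $\mu$. So we may assume that $(\mu+2\beta)(h_\alpha)\ne0$, and
then, changing the sign of $\alpha$ if necessary, that this number is positive.
By Lemma \ref{lem:sl2}(1) there is an integer $q$ with
$\dim V^{\mu+2\beta}_k<q$ for all $k$.

For any $k$ and any $v\in V^\mu_k$, the $q$ vectors $x(j)x(-j)v$,
$1\le j\le q$, lie in $V^{\mu+2\beta}_k$. Hence there is a relation
\[
\sum_{j=1}^q c_j\,x(j)x(-j)v=0,\qquad c_i\ne0\text{ for some }i.
\]
Apply to it the product of all $x(l)$ with $|l|\le q$ and $l\ne\pm i$. Every
term with $j\neq i$ acquires a repeated factor and vanishes. We obtain
\begin{equation}\label{eq:one}
x(-q)x(-q+1)\cdots x(q)\,V^\mu=0 .
\end{equation}

Put $N=2q+1$ and $J=\{f\in R_N\mid x[f]V^\mu=0\}$. Then $f\in J$ if and only if
$\alt f\in J$. By \eqref{eq:one}, $J$ contains
\[
\alt\bigl(t_1^{-q}t_2^{-q+1}\cdots t_N^{q}\bigr)=\frac1{N!}\,e_N^{-q}D_N .
\]
The operators $h_\alpha(s)$ preserve $V^\mu$, so \eqref{eq:power} shows that
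$p_sJ\subset J$ for all $s\in\Z$. By (S1), $J$ is a $\Lambda_N$-module, and by
(S3) it contains all skew-symmetric elements. Hence $J=R_N$.
\end{proof}

\begin{theorem}\label{thm:hw}
The module $V$ has finitely many $\fh$-weights. If $\lambda$ is a maximal one,
then $G^+V^\lambda=0$, and there are a nonzero homogeneous vector
$v\in V^\lambda$, a number $b$ and an algebra homomorphism $\psi:\cA\to\C$ which
satisfy \eqref{eq:hw}.
\end{theorem}

\begin{proof}
Let $\beta_1,\dots,\beta_l$ be the roots of $\fg$, and $\mu$ an $\fh$-weight of
$V$. By irreducibility and the PBW theorem,
\[
V=\cU V^\mu=\U(\fg_{\beta_1}\otimes L)\cdots\U(\fg_{\beta_l}\otimes L)\,V^\mu .
\]
By Proposition \ref{prop:key}, each factor sends a finite sum of $\fh$-weight
spaces into another such sum. So there are finitely many $\fh$-weights.

If $\lambda$ is maximal in the order defined by the positive roots, then
$G^+V^\lambda=0$. For every nonzero homogeneous $v\in V^\lambda$ we then have
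$V=\U(G^-)\cA v$, and so $V^\lambda=\cA v$. Fix one such $v$, with $dv=bv$. It
follows that every nonzero homogeneous element of the graded commutative algebra
$B=\cA/\Ann_\cA(v)$ is invertible. The degree zero part of $B$ is a field of
dimension $\dim V^\lambda_b<\infty$, so it is $\C$. Consequently $B=\C$, or
$B=\C[\xi,\xi^{-1}]$ with $\xi$ a nonzero homogeneous element of least positive
degree. Let $\psi$ be the quotient map $\cA\to B$, followed in the second case
by $\xi\mapsto1$. Then \eqref{eq:hw} holds.
\end{proof}

\section{Highest weights of integrable modules}\label{sect:int}

Keep $\lambda$, $v$ and $\psi$ as in Theorem \ref{thm:hw}. Note that $\psi$
vanishes on the graded ideal $\Ann_\cA(v)$.

\begin{lemma}\label{lem:even}
Let $\alpha$ be a positive even root and $N=\lambda(h_\alpha)$. Then $N\geq0$,
and there are nonzero numbers $\zeta_1,\dots,\zeta_N$, not necessarily distinct,
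such that
\[
\psi(h_\alpha(s))=\zeta_1^s+\dots+\zeta_N^s\qquad\text{for all }s\in\Z .
\]
\end{lemma}

\begin{proof}
Put $x=x_\alpha$, $y=x_{-\alpha}$ and $h=h_\alpha$. As $xV^\lambda=0$,
$\mathfrak{sl}_2$-theory shows that $N\ge0$, that $y^N$ is injective on
$V^\lambda$, and that $y^{N+1}V^\lambda=0$. If $N=0$, then $h(s)=[x(s),y]$ kills
$V^\lambda$ and we are done. Let $N\ge1$. From $[x(s),y]=h(s)$ and
$[h(s),y]=-2y(s)$ we get
\[
[x(s),y^{N+1}]=(N+1)\bigl(y^Nh(s)-N\,y(s)y^{N-1}\bigr).
\]
The left side kills $V^\lambda$, and $N\,y(s)y^{N-1}=y[p_s]$. Thus
$y[p_s]=y^Nh(s)$ on $V^\lambda$.

Suppose that $y[f]=y^Nu$ on $V^\lambda$, with $f\in\Lambda_N$ and $u\in\cA$.
Take the commutator with $h(s)$, which preserves $V^\lambda$ and commutes with
$u$. Since $y^N=y[1]$, equation \eqref{eq:power} gives
$y[p_sf]=y[p_s]u=y^Nh(s)u$ on $V^\lambda$. By induction,
\[
y[p_{s_1}\cdots p_{s_k}]\,v=y^Nh(s_1)\cdots h(s_k)\,v
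\qquad(k\ge0,\ s_i\in\Z).
\]
So if a polynomial in the $p_s$ is zero in $\Lambda_N$, then the same polynomial
in the $h(s)$ kills $v$, by the injectivity of $y^N$, and is therefore killed by
$\psi$. In view of (S1), $p_s\mapsto\psi(h(s))$ defines an algebra homomorphism
$\Lambda_N\to\C$. Now apply (S2).
\end{proof}

\begin{lemma}\label{lem:rec-seq}
For every positive root $\beta$ there is a nonzero polynomial $Q_\beta\in\C[t]$
such that $\psi(h_\beta\otimes Q_\beta L)=0$.
\end{lemma}

\begin{proof}
For even $\beta$ take $Q_\beta=\prod_i(t-\zeta_i)$, with the $\zeta_i$ of
Lemma \ref{lem:even}. Let $\beta$ be odd, and put $x=x_\beta$, $y=x_{-\beta}$
and $h=h_\beta$. We have
\[
x(l)y(k)+y(k)x(l)=h(l+k),\qquad x(l)v=0,
\]
and by (R2) each $h(s)$ commutes with all $x(l)$ and $y(k)$. Moving $x(l_1)$ to
the right amounts to expanding a determinant along its first row, so induction
on $N$ gives
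\[
x(l_N)\cdots x(l_1)\,y(k_1)\cdots y(k_N)\,v
=\det\bigl(h(l_i+k_j)\bigr)_{i,j=1}^N\,v .
\]
By Proposition \ref{prop:key} for the root $-\beta$, there is an $N$ for which
the left side is always zero. Then all $N\times N$ minors of the matrix
$\bigl(\psi(h(l+k))\bigr)_{l\in\Z,\ 0\le k<N}$ vanish. Its $N$ columns thus
satisfy a nontrivial relation $\sum_kc_k\psi(h(l+k))=0$, valid for all $l\in\Z$.
Take $Q_\beta=\sum_kc_kt^k$.
\end{proof}

\section{Classification theorem}\label{sect:main}

\begin{theorem}[Wu--Zhang]\label{thm:main}
Let $V$ be an irreducible zero-level integrable module with finite dimensional
weight spaces for $\hat A(m,n)$ $(m\ne n)$ or $\hat C(m)$. Then $V$ is
isomorphic to one of the modules $\hat V(\varphi,\tau)$ of
Definition \ref{def:V}.
\end{theorem}

\begin{proof}
Take $v$, $b$ and $\psi$ from Theorem \ref{thm:hw}. By Lemma \ref{lem:rec}, it
suffices to show that $\psi$ has the form \eqref{eq:psi}.

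Let $Q=\prod_{\beta>0}Q_\beta$. By (R1), $z$ is a linear combination of the
$h_\beta$, so $\psi(z\otimes QL)=0$ by Lemma \ref{lem:rec-seq}. Let
$\gamma_1,\dots,\gamma_r$ be the simple roots of $\fg_{ss}$. Choose a nonempty
list $a_1,\dots,a_K$ of distinct nonzero numbers which contains the nonzero
roots of $Q$ and all the numbers that Lemma \ref{lem:even} attaches to
$\gamma_1,\dots,\gamma_r$. Then
\[
\psi(h_{\gamma_i}(s))=\sum_{j=1}^Km_{ij}\,a_j^s\qquad(s\in\Z)
\]
with integers $m_{ij}\ge0$. Define dominant integral weights $\lambda_j$ of
$\fg_{ss}$ by $\lambda_j(h_{\gamma_i})=m_{ij}$, and let $\tau$ be the
restriction of $\psi$ to $z\otimes L$. Put $b_j=1+\deg Q$ for all $j$. As $t$ is
invertible in $L$, the ideal $I$ generated by $\prod_j(t-a_j)^{b_j}$ lies in
$QL$. Hence $\tau(z\otimes I)=0$, and $\psi$ is given by \eqref{eq:psi}.
\end{proof}

\section{Concluding remarks}

The only information about the root systems that entered the proof is (R1) and
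(R2), which is why types $A$ and $C$ need not be separated. The one-dimensional
modules need no separate treatment either: they are the case $\lambda_j=0$,
$\tau=0$. Nor did we assume that $\hat V(\varphi,\tau)$ is irreducible. For the
integrability of these modules, the finite dimensionality of their weight spaces
and the isomorphisms among them, none of which was used here, see
\cite[\S4]{wz}.

\begin{thebibliography}{99}

\bibitem{cfr} L. Calixto, V. Futorny and H. Rocha,
\emph{Harish-Chandra modules for map and affine Lie superalgebras},
arXiv:2104.07517.

\bibitem{ch86} V. Chari,
\emph{Integrable representations of affine Lie-algebras},
Invent. Math. \textbf{85} (1986), 317--335.

\bibitem{cp86} V. Chari and A. Pressley,
\emph{New unitary representations of loop groups},
Math. Ann. \textbf{275} (1986), 87--104.

\bibitem{cp01} V. Chari and A. Pressley,
\emph{Weyl modules for classical and quantum affine algebras},
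Represent. Theory \textbf{5} (2001), 191--223.

\bibitem{r13} S. Eswara Rao,
\emph{Finite dimensional modules for multiloop superalgebras of types $A(m,n)$
and $C(m)$}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3411--3419.

\bibitem{rz04} S. Eswara Rao and K. Zhao,
\emph{On integrable representations for toroidal Lie superalgebras},
Contemp. Math. \textbf{343} (2004), 243--261.

\bibitem{fl} B. Feigin and S. Loktev,
\emph{Multi-dimensional Weyl modules and symmetric functions},
Comm. Math. Phys. \textbf{251} (2004), 427--445.

\bibitem{fs} B. Feigin and A. Stoyanovsky,
\emph{Quasi-particles models for the representations of Lie algebras and
geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{g78} H. Garland,
\emph{The arithmetic theory of loop algebras},
J. Algebra \textbf{53} (1978), 480--551.

\bibitem{hl} R. Huang and Y. Luo,
\emph{Periods and multiplicities of simple affine weight modules},
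arXiv:2612.40827.

\bibitem{k77} V. G. Kac,
\emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem{k90} V. G. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{kry} H. Kiamehr, S. Eswara Rao and M. Yousofzadeh,
\emph{Zero-level integrable modules over twisted affine Lie superalgebras},
arXiv:2601.22210.

\bibitem{mac} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{wz} Y. Wu and R. B. Zhang,
\emph{Integrable representations of affine $A(m,n)$ and $C(m)$ superalgebras},
arXiv:1309.1533.

\bibitem{wzq} Y. Wu and R. B. Zhang,
\emph{Integrable representations of the quantum affine special linear
superalgebra}, arXiv:1410.3974.

\end{thebibliography}

\end{document}
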